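\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Pesin-like identities for quasiperiodic graphs at every irrational winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ensemble of horizontal visibility graphs with $N$ nodes that the critical circle map produces from a uniformly distributed initial condition. We prove that its entropy equals the mean logarithm of the sensitivity of the time series, up to an error that is bounded in $N$. This Pesin-like identity holds for every irrational winding number and extends to the R\'enyi entropies of all orders $q<3/2$. It becomes exact at $q=0$ and has a counterpart for almost every single trajectory. Below the onset of chaos the Shannon identity holds if and only if the winding number has bounded partial quotients. We also extend the degree-based generalized Lyapunov exponents from the metallic numbers to all quadratic irrationals, and show that for almost every winding number the degree outgrows the entropy.
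\end{abstract}

\maketitle

\section{Introduction}

In a chaotic system the production of entropy is tied to the separation of nearby trajectories by the Pesin identity \cite{pesin}. At the onset of chaos both rates vanish (for critical circle maps see Ref.~\cite{dFG}), and the question is whether a relation survives between the slower forms of growth that remain. Finite-time relations of this kind, called Pesin-like identities, have been derived for the period-doubling \cite{baldovin} and golden ratio \cite{saldana} transitions. They concern special initial conditions and special sequences of times. The horizontal visibility (HV) algorithm \cite{hv}, which turns a time series into a graph, has been used to express them in terms of networks \cite{feig,source}.

For the quasiperiodic route the reference result is that of Luque, Cordero-Gracia, G\'omez and Robledo \cite{source}. They treat the metallic winding numbers $[b,b,b,\dots]$ and take $\exp k$, with $k$ the degree of a node, as the analog of the sensitivity. Along certain sequences of nodes, the diagonals, they find that a $q$-deformed logarithm of $\exp k$ grows at the same rate as a $q$-deformed entropy. This is the entropy of a uniform distribution whose number of cells is identified with $\exp k$ by a scaling argument. Later work has given the degree distribution for general winding numbers \cite{haros,calero}, and numerical evidence that block entropies of HV graphs approach the Lyapunov exponent of chaotic maps \cite{lacasajust}. At the Feigenbaum point, ensemble versions of the identities have been studied numerically \cite{ananos}, and the existence of a generalized Pesin identity has been both denied \cite{grassberger} and defended \cite{robledo}. We know of no proof, for any critical circle map, of an identity between the entropy of its graphs and an independently defined sensitivity.

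Here we prove one for all irrational winding numbers. Let $f$ be the map and let the initial condition $\theta$ be uniform on the circle, with averages denoted by $\langle\cdot\rangle$. Let $P_N(G)$ be the probability that the first $N$ positions produce the graph $G$. The graph depends on all these positions, so we use the sensitivity of the whole series,
\begin{equation}
\Sigma_N(\theta)=\lim_{\theta'\to\theta}\frac{\sum_{t<N}|f^t(\theta')-f^t(\theta)|}{|\theta'-\theta|}=\sum_{t=0}^{N-1}|Df^t(\theta)|. \label{Sigma}
\end{equation}
The idea of averaging the sensitivity over time at the onset of chaos appears in Ref.~\cite{grassberger}. We compare
\begin{equation}
H_q(N)=\frac{1}{1-q}\ln\sum_G P_N(G)^q ,\qquad
\Lambda_q(N)=\frac{1}{1-q}\ln\big\langle \Sigma_N^{\,1-q}\big\rangle , \label{HL}
\end{equation}
where the sum runs over the graphs that occur. At $q=1$ these are the Shannon entropy and $\langle\ln\Sigma_N\rangle$. Our main result is that at the onset of chaos
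\begin{equation}
H_q(N)=\Lambda_q(N)+O(1)\qquad\text{for every irrational winding number and every } q<3/2, \label{main}
\end{equation}
while both sides diverge with $N$. Along a trajectory with Lyapunov exponent $\lambda>0$ one has $N^{-1}\ln\Sigma_N\to\lambda$. Equation (\ref{main}) at $q=1$ is therefore a finite-time form of the Pesin identity that keeps its content when $\lambda=0$.

We begin by determining the ensemble of graphs, and then the degrees and diagonals of Ref.~\cite{source} for general winding numbers. Next we estimate the probabilities of the graphs and the sensitivity, starting from known distortion bounds, and from these estimates we derive Eq.~(\ref{main}). Finally we show that its validity for all winding numbers is lost below the onset of chaos.

\section{Quasiperiodic graphs for an arbitrary irrational winding number}
\label{sec:graphs}

We work with the standard circle map
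\begin{equation}
f(\theta)=\theta+\Omega-\frac{K}{2\pi}\sin 2\pi\theta \pmod 1,\qquad 0\le K\le 1,
\end{equation}
and take the positions $\theta_t=f^t(\theta)$ in $(0,1]$. The onset of chaos is $K=1$, where the origin is a cubic critical point. The HV graph $G_N(\theta)$ has labeled nodes $0,\dots,N-1$. Two nodes $i<j$ are linked when $\theta_t<\min(\theta_i,\theta_j)$ for all $i<t<j$.

Throughout, the dressed winding number $\omega=[a_1,a_2,\dots]\in(0,1)$ is irrational. By the theorems of Denjoy and Yoccoz \cite{dMvS,yoccoz}, an increasing homeomorphism $\theta\mapsto z$ that fixes the origin turns $f$ into the rotation $z\mapsto z+\omega$. It preserves the order of the positions, and hence the graph. We write $|E|$ for the length of an arc $E$ in the variable $\theta$, and call its length in the variable $z$ its \emph{mass}. We put
\[
Q_{-1}=0,\quad Q_0=1,\quad Q_{n+1}=a_{n+1}Q_n+Q_{n-1};\qquad
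\delta_{-1}=1,\quad \delta_0=\omega,\quad \delta_{n+1}=\delta_{n-1}-a_{n+1}\delta_n .
\]
Then $Q_n\omega\equiv(-1)^n\delta_n \pmod 1$. With $\|\cdot\|$ the distance to the nearest integer, we have \cite{khinchin}
\begin{equation}
\|j\omega\|\ge\delta_n\qquad\text{for } 0<|j|<Q_{n+1}. \label{best}
\end{equation}
Fractional parts are written $\{\cdot\}$.

Let $x_j=f^{-j}(0)$ for $j\in\mathbb Z$. The points $x_0,\dots,x_{N-1}$ cut the circle into $N$ arcs, each taken with its right endpoint. We call them the \emph{atoms} of the partition $\mathcal P_N$. While $\theta$ moves inside an atom no position crosses the origin, so $G_N(\theta)$ does not change.

To see that different atoms give different graphs, suppose that $\omega<1/2$ and $N>1+1/\omega$. For $1\le t\le N-2$, the link between $t-1$ and $t+1$ is present exactly when $z_t$ is a local minimum, that is, when $z_t\in(0,\omega]$. The graph thus determines a Sturmian word of length $N-2$. This word is constant on each of the $N-1$ atoms of $\mathcal P_{N-1}$ and takes $N-1$ values \cite{morse}, so it identifies the atom of $\mathcal P_{N-1}$. It remains to separate the two atoms of $\mathcal P_N$ that meet at $x_{N-1}$. Just to the right of this point the last node is the lowest and has degree one. At $\theta=x_{N-1}$ it is the highest, and it sees both node $N-2$ and the highest earlier node. These two nodes differ, because $z_{N-1-j}=1-\{j\omega\}>1-\omega=z_{N-2}$ for $j=\lceil1/\omega\rceil$. The case $\omega>1/2$ follows by reversing time.

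We conclude that \emph{for $N>N_*=1+1/\min(\omega,1-\omega)$ there are exactly $N$ graphs, and the probability of $G_N(\theta)$ is the length $p_N(\theta)$ of the atom that contains $\theta$.} The same count is known for ordinal patterns \cite{makarov}. Each $f^t$ is a circle homeomorphism, so $\langle Df^t\rangle=1$, and we already obtain the exact identity
\begin{equation}
H_0(N)=\Lambda_0(N)=\ln N,\qquad N>N_* . \label{q0}
\end{equation}
Jensen's inequality also gives $\langle\ln Df^N\rangle\le0$. The sensitivity at a single time therefore cannot match the Shannon entropy.

We shall need the standard description of $\mathcal P_N$ \cite{dMvS}. Call an arc of mass $\delta_n$ an \emph{$n$-arc}. Let $B_n^j$ be the $n$-arc with endpoints $x_j$ and $x_{j+Q_n}$, so that $f(B_n^j)=B_n^{j-1}$. Define the \emph{level} $n=n(N)$ by
\begin{equation}
Q_n+Q_{n-1}\le N<Q_{n+1}+Q_n . \label{level}
\end{equation}
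The atoms of $\mathcal P_{Q_n+Q_{n-1}}$ are the \emph{cells} of level $n$. They are the long cells $B_{n-1}^j$, $0\le j<Q_n$, and the short cells $B_n^j$, $0\le j<Q_{n-1}$. In passing to level $n+1$ the short cells stay intact and become long cells. Each long cell $L=B_{n-1}^j$ splits into $a+1$ consecutive pieces, where $a=a_{n+1}$:
\begin{equation}
J_i=B_n^{\,j+Q_{n-1}+(i-1)Q_n}\quad(1\le i\le a),\qquad J_{a+1}=B_{n+1}^j . \label{pieces}
\end{equation}
They satisfy $f^{Q_n}(J_{i+1})=J_i$ for $1\le i<a$. The pieces are cut off one at a time as $N$ grows. Let $m\in\{0,\dots,a\}$ be the largest integer with $j+Q_{n-1}+mQ_n<N$. Then $N\le(m+3)Q_n$, and the atoms of $\mathcal P_N$ in $L$ are
\begin{equation}
J_1,\ \dots,\ J_m\qquad\text{and}\qquad R=J_{m+1}\cup\dots\cup J_{a+1}. \label{atoms}
\end{equation}

\section{Diagonal structure and degree-based Lyapunov exponents}
\label{sec:degree}

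As in Ref.~\cite{source}, consider the infinite graph of the trajectory with $\theta_0=1$, and let $k(t)$ be the degree of node $t\ge1$. Node $0$ has the greatest possible height, so extending the trajectory to negative times does not change $k(t)$. Put $g_t=1-z_t=\{-t\omega\}$. For $j\ge1$ we have $z_{t+j}=z_t+\{j\omega\}$ if $\{j\omega\}\le g_t$, and $z_{t+j}=z_t-\{-j\omega\}$ otherwise. Looking forward, node $t$ therefore sees one higher node, at the first $j$ with $\{j\omega\}\le g_t$. It also sees one lower node for each earlier record minimum of $\{-j\omega\}$. Looking backward, the two sequences exchange roles.

The record minima are given by the intermediate fractions of $\omega$ \cite{khinchin} and come in successive blocks. Block $0$ is the single time $j=1$. Block $i\ge1$ consists of the $a_i$ times $Q_{i-2}+cQ_{i-1}$, $1\le c\le a_i$. Block $i$ contains records of $\{(-1)^ij\omega\}$ and ends with the value $\delta_i$.

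Suppose that $\delta_n\le g_t<\delta_{n-1}$ with $n\ge2$. Then one sequence first falls to $g_t$ or below during block $n$, and the other during block $n+1$. The lower neighbors of $t$ correspond to blocks $n-1,n-3,\dots$ on one side and to blocks $n,n-2,\dots$ on the other. Adding the two higher neighbors we obtain
\begin{equation}
k(t)=3+a_1+\dots+a_n\qquad\text{when } \delta_n\le\{-t\omega\}<\delta_{n-1},\quad n\ge 2. \label{degree}
\end{equation}
These values and their frequencies are known \cite{quasi,calero}; Eq.~(\ref{degree}) tells us which node carries which value.

Now let $\omega$ be any quadratic irrational. Its continued fraction eventually has an even period $r$, with partial quotients that add up to $A$ over one period. For large $n$ we have $\delta_{n+r}=\delta_n/\eta$ with a constant $\eta>1$. Since $\delta_n,\delta_{n+1}$ is a basis of $\mathbb Z+\mathbb Z\omega$ for each $n$, division by $\eta$ maps this module onto itself, with determinant $(-1)^r=1$. The algebraic conjugate of $\eta$ is thus $\bar\eta=1/\eta$.

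Take any node $N_0$ with $g=g_{N_0}$ small enough, and define integers $M_j,N_j$ by $g\eta^{-j}=M_j-N_j\omega$. Subtracting this equation from its conjugate, and using Eq.~(\ref{degree}), we find
\[
N_j=(N_0+\epsilon)\eta^j-\epsilon\eta^{-j},\qquad \epsilon=\frac{g}{\omega-\bar\omega},\qquad k(N_j)=k(N_0)+Aj .
\]
Every node of sufficiently high degree therefore lies on a diagonal. With $\ln_qx=(x^{1-q}-1)/(1-q)$, the generalized Lyapunov exponent of this diagonal is
\begin{equation}
\lim_{j\to\infty}\frac{\ln_q\exp[k(N_j)-k(N_0)]}{N_j-N_0}=\frac{A}{(N_0+\epsilon)\ln\eta},\qquad q=1-\frac{\ln\eta}{A}. \label{diag}
\end{equation}

For $\omega=\phi_b^{-1}=[b,b,\dots]$ we have $A=2b$ and $\eta=\phi_b^2$, so $q=1-b^{-1}\ln\phi_b$. This agrees with the value $1-\ln\phi_b$ of Ref.~\cite{source} for the golden ratio and corrects it for $b\ge2$. The increment $2b$ is stated correctly there, but the factor $b$ is lost when the degree is rewritten in terms of the node number.

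Equations (\ref{degree}) and (\ref{diag}) are the same for all $K\le1$, including the rigid rotation. The onset of chaos shows itself in the probabilities of the graphs, to which we now turn.

\section{Geometry of the ensemble at the onset of chaos}
\label{sec:geometry}

From here until Sec.~\ref{sec:below} we take $K=1$ and $n$ large. We write $X\lesssim Y$ if $X\le CY$ with a constant that depends only on $\omega$. We write $X\asymp Y$, and call $X$ and $Y$ comparable, if also $Y\lesssim X$. A map has \emph{bounded distortion} on an arc if its derivatives at any two points of the arc are comparable. Let $d_n(\theta)$ be the length of the $n$-arc between $\theta$ and $f^{Q_n}(\theta)$, and let $\ell_n=d_n(0)$.

The Schwarzian derivative of $f$ is $-2\pi^2(3+\cos2\pi\theta)/(1-\cos2\pi\theta)<0$. All iterates $f^t$, $t\ge1$, therefore have negative Schwarzian away from their critical points. We use four published results.

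\begin{enumerate}
\item[(A)] \emph{Cross-ratio inequality} (\'Swi\c{a}tek \cite{swiatek}; Ref.~\cite{EdF}, Sec.~2). Let $E_1,E_2,E_3$ be consecutive arcs, and suppose that the first $t$ iterates of their union cover no point more than $u$ times. Then $f^t$ multiplies $|E_1||E_3|/(|E_1\cup E_2||E_2\cup E_3|)$ by at most $C^u$.

\item[(B)] \emph{Real bounds} (Herman and \'Swi\c{a}tek; Ref.~\cite{EdF}, Theorem 3.1 and Lemma 3.3). We have $\ell_{n+1}\asymp\ell_n$, and $d_n(f^{Q_n}\theta)\asymp d_n(\theta)$ for all $\theta$.

\item[(C)] \emph{Koebe principle} (Ref.~\cite{dMvS}, Chap.~IV). Let a diffeomorphism with negative Schwarzian map an arc onto $T$. If $W\subset T$ is an arc and both components of $T\setminus W$ have length $\gtrsim|W|$, then the inverse has bounded distortion on $W$.

\item[(D)] \emph{Yoccoz's lemma} (Ref.~\cite{dFdM}, Appendix B). Let $E_1,\dots,E_a$ be consecutive arcs with union $U$. Suppose that a diffeomorphism of $E_2\cup\dots\cup E_a$ with negative Schwarzian maps each $E_{i+1}$ onto $E_i$, and that $|E_1|,|E_2|,|E_a|\asymp|U|$. Then $|E_i|\asymp|U|/\min(i,a+1-i)^2$, with constants independent of $a$.
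\end{enumerate}

If two $n$-arcs meet, each is covered by the other together with its images under $f^{\pm Q_n}$. By (B), \emph{$n$-arcs that meet have comparable lengths}. We use this fact repeatedly. By Eq.~(\ref{best}), any $Q_{n+1}$ consecutive iterates of an $n$-arc have disjoint interiors.

We first bound the derivatives. Apply (A) with $E_2$ the $n$-arc from $\theta$ to $f^{Q_n}\theta$, with $E_3=f^{Q_n}(E_2)$, and with $E_1$ shrinking to the point $\theta$. For $t\le2Q_{n+1}$ the multiplicity $u$ is bounded. Divided by $|E_1|$, the cross-ratio becomes comparable to $1/d_n(\theta)$ before $f^t$ is applied and to $Df^t(\theta)/d_n(f^t\theta)$ afterwards. Hence
\begin{equation}
Df^t(\theta)\lesssim\frac{d_n(f^t\theta)}{d_n(\theta)},\qquad 0\le t\le2Q_{n+1}. \label{Dup}
\end{equation}
Summing over $t$ and using disjointness we get
\begin{equation}
\Sigma_N(\theta)\lesssim\frac1{d_n(\theta)},\qquad N\le2Q_{n+1}. \label{Sup}
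\end{equation}
Equation (\ref{Dup}) also gives $Df^{Q_n}\lesssim1$. Since $f^{Q_n}$ sends $x_{Q_n}$ to $0$, it follows that $\ell_{n+1}\lesssim d_{n+1}(x_{Q_n})$. Conversely, an $(n+1)$-arc at $x_{Q_n}$ lies in an $n$-arc that meets $B_n^0$. Therefore
\begin{equation}
d_{n+1}(x_{Q_n})\asymp\ell_n . \label{margin}
\end{equation}

Next we control the distortion on the neighborhood $W_n=B_{n-1}^0\cup B_n^0$ of the origin, whose length is $\asymp\ell_n$. Orient the variable $z$ so that $f^{Q_n}$ is the shift by $+\delta_n$. Then $W_n=[-\delta_n,\delta_{n-1}]$. For $t<Q_n$ the critical values of $f^t$ are among the points $f^i(0)$, $0<i<Q_n$. Equation (\ref{best}), applied to $i$ and to $i-Q_n$, shows that they avoid $T=(-\delta_{n-1},\delta_{n-1}+\delta_n)$. One component of $T\setminus W_n$ ends at $x_{Q_n}$ and has mass $\delta_{n-1}-\delta_n\ge\delta_{n+1}$. The other ends at $x_{Q_{n-1}}$ and has mass $\delta_n$. Both have length $\gtrsim\ell_n$, by Eq.~(\ref{margin}) at levels $n$ and $n-1$. So (C) gives
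\begin{equation}
f^{-t}\text{ has bounded distortion on } W_n\qquad\text{for } 0\le t<Q_n . \label{koebe}
\end{equation}
In particular $|B_n^j|\asymp|B_{n-1}^j|$ for $0\le j<Q_n$. As the cells of level $n$ fill the circle,
\begin{equation}
\sum_{j=0}^{Q_n-1}|B_n^j|\asymp1 . \label{fill}
\end{equation}
For a rigid rotation this sum would be of order $1/a_{n+1}$.

We can now measure the pieces (\ref{pieces}) of a long cell. For $L=B_{n-1}^0$, Eq.~(\ref{margin}) and (B) show that $J_1$, $J_2$, $J_a$, $J_{a+1}$ and $L$ all have length $\asymp\ell_n$. The critical points $x_0,\dots,x_{Q_n-1}$ of $f^{Q_n}$ avoid the interior of $L$, so (D) applies when $a\ge2$; for $a=1$ it is not needed. Equation (\ref{koebe}) carries the result to all the other long cells:
\begin{equation}
|J_i|\asymp\frac{|L|}{\nu_i^2},\qquad \nu_i=\min(i,a+2-i),\qquad 1\le i\le a+1 . \label{lengths}
\end{equation}
The atom $R$ in Eq.~(\ref{atoms}) contains $J_{a+1}$, so $|R|\asymp|L|$ whatever the value of $m$.

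Equation (\ref{lengths}) fixes the order of growth of the entropy. Both end pieces take a definite fraction of $L$, so the largest cell shrinks by a definite factor every two levels. On the other hand, splitting a cell adds a conditional entropy $\lesssim\sum_{\nu\ge1}\nu^{-2}(1+\ln\nu)$, which is finite. Thus, for all $\theta$ and large $N$,
\begin{equation}
-\ln p_N(\theta)\gtrsim n(N),\qquad H_1(N)\asymp n(N). \label{growth}
\end{equation}
The first bound shows that $H_q(N)\gtrsim n(N)$ for every $q$.

\section{Sensitivity of the time series at the onset of chaos}
\label{sec:sens}

We start with a lower bound on $\Sigma_N$. Let $\theta\in B_n^j$, with $0\le j<Q_{n+1}$ and $N>j+Q_n$, and put $\rho=|\theta-x_j|/|B_n^j|$. The trajectory comes near the critical point at time $j$, at the position $y=f^j(\theta)\in B_n^0$. Keeping only the next $Q_n$ terms of Eq.~(\ref{Sigma}),
\begin{equation}
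\Sigma_N(\theta)\ge Df^j(\theta)\;Df(y)\;\Sigma_{Q_n}(f(y)). \label{three}
\end{equation}
By Eq.~(\ref{koebe}) at level $n+1$, we have $Df^j(\theta)\asymp\ell_n/|B_n^j|$, and the distance from $y$ to the origin is $\asymp\rho\ell_n$. The critical point is cubic, so $Df(y)\asymp\rho^2\ell_n^2$ and $|f(B_n^0)|\asymp\ell_n^3$.

For the last factor, note that $f^{Q_n}(B_n^0)\subset W_n$. Writing $f^t=f^{-(Q_n-1-t)}\circ f^{Q_n-1}$, we see from Eq.~(\ref{koebe}) that $f^t$ has bounded distortion on $f(B_n^0)$ for $0\le t<Q_n$. Its derivative there is $\asymp|B_n^{-t-1}|/\ell_n^3\asymp|B_n^{Q_n-t-1}|/\ell_n^3$. Equation (\ref{fill}) then gives
\begin{equation}
\Sigma_{Q_n}(f(y))\asymp\ell_n^{-3},\qquad y\in B_n^0 . \label{critval}
\end{equation}
The powers of $\ell_n$ in Eq.~(\ref{three}) cancel, and we obtain $\Sigma_N(\theta)\gtrsim\rho^2/|B_n^j|$.

Let $N$ have level $n$. The conditions on the upper index of $B_n$ hold for the short cells and for the atoms $J_1,\dots,J_m$. With $n-1$ in place of $n$ they hold for each long cell $L=B_{n-1}^j$. This takes care of the remaining atom $R$, which has the endpoint $x_j$ and length $\asymp|L|$. On every atom $I$ of $\mathcal P_N$ we therefore have
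\begin{equation}
\Sigma_N(\theta)\gtrsim\frac{\rho(\theta)^2}{p_N(\theta)}, \label{lower}
\end{equation}
where $\rho(\theta)$ is the distance from $\theta$ to a fixed endpoint of $I$, divided by $|I|$.

We turn to upper bounds. Equations (\ref{Sup}) and (\ref{lengths}) give
\begin{equation}
\Sigma_N\lesssim\frac1{p_N}\quad\text{on short cells},\qquad \Sigma_N\lesssim\frac{\nu_i^2}{|L|}\quad\text{on } J_i\subset L . \label{upper1}
\end{equation}
The second bound must be improved when $m$ is much smaller than $a$. Let $\theta\in J_i$ with $2(m+2)\le i\le a$. Since $N\le(m+3)Q_n$,
\[
\Sigma_N(\theta)\le\sum_{c=0}^{m+2}Df^{cQ_n}(\theta)\,\Sigma_{Q_n}(f^{cQ_n}\theta).
\]
Here $f^{cQ_n}\theta\in J_{i-c}$ and $\nu_{i-c}\ge\nu_i/2$. Equations (\ref{Dup}) and (\ref{lengths}) give $Df^{cQ_n}(\theta)\lesssim|J_{i-c}|/|J_i|\lesssim1$. Equation (\ref{Sup}) at level $n-1$ gives $\Sigma_{Q_n}\lesssim1/|L|$ on $L$. Hence $\Sigma_N(\theta)\lesssim(m+1)/|L|$. For all other $i$ we have $\nu_i\le3(m+1)$, and for every $i$ we have $\nu_i\le\lfloor a/2\rfloor+1$. Combining these facts with Eq.~(\ref{upper1}),
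\begin{equation}
\Sigma_N\lesssim\frac{\min(\nu_i,w)^2}{|L|}\quad\text{on } J_i,\qquad w=1+\min(m,\lfloor a/2\rfloor). \label{upper2}
\end{equation}

\section{Entropies of the ensemble and Pesin-like identities}
\label{sec:pesin}

Put $s=1-q$. For a function $u\ge0$ on an arc $E$, define the power mean
\[
\mathcal M_s(u;E)=\Big(\frac1{|E|}\int_Eu^s\,d\theta\Big)^{1/s},
\]
with the geometric mean at $s=0$. It is nondecreasing in $s$ and in $u$. For $N>N_*$, $\exp H_q$ and $\exp\Lambda_q$ are the power means of $1/p_N$ and of $\Sigma_N$ over the circle. If one mean is at most a constant times the other on each arc of a partition, the same holds on the circle with the same constant. We can therefore compare them arc by arc.

Fix $q_0<3/2$, put $s_0=1-q_0>-1/2$, and let $s\ge s_0$. On each atom $I$ the function $p_N$ is constant and $\rho$ is uniformly distributed in $[0,1]$. Equation (\ref{lower}) gives
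\begin{equation}
\mathcal M_s(\Sigma_N;I)\gtrsim(1+2s_0)^{-1/s_0}\,\mathcal M_s(1/p_N;I), \label{half1}
\end{equation}
where the prefactor is read as $e^{-2}$ if $s_0=0$.

The opposite inequality on short cells is immediate from Eq.~(\ref{upper1}). On a long cell $L$ we distinguish two cases. If $s\le1/4$, Eqs.~(\ref{lengths}) and (\ref{upper1}) and the bound $p_N\le|L|$ give
\begin{equation}
\mathcal M_s(\Sigma_N;L)\le\mathcal M_{1/4}(\Sigma_N;L)\lesssim\frac1{|L|}\Big(\sum_{\nu\ge1}\nu^{-3/2}\Big)^4\lesssim\mathcal M_s(1/p_N;L). \label{half2}
\end{equation}
If $s\ge1/4$, put $Z=1+\sum_{1\le\nu<w}\nu^{2s-2}$. The atoms in $L$ include $R$ and $J_1,\dots,J_{w-1}$, and for the latter $\nu_i=i$. With constants $C_1,C_2\ge1$ independent of $s$, Eqs.~(\ref{lengths}) and (\ref{upper2}) give
\begin{align*}
\frac1{|L|}\int_L\Big(\frac{|L|}{p_N}\Big)^s d\theta&=\sum_{I\subset L}\Big(\frac{|I|}{|L|}\Big)^{1-s}\ge C_1^{-1-s}Z,\\
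\frac1{|L|}\int_L\big(|L|\,\Sigma_N\big)^s d\theta&\le C_2^{1+s}\sum_{\nu\ge1}\frac{\min(\nu,w)^{2s}}{\nu^2}\le C_2^{1+s}\big(Z+2w^{2s-1}\big).
\end{align*}
For $w\ge2$ there are at least $w/3$ integers $\nu$ in $[w/2,w)$, and each contributes at least $4^{-s}w^{2s-2}$ to $Z$. So $w^{2s-1}\le3\cdot4^sZ$, and this is also true for $w=1$. The second integral is thus at most $C^{1+s}$ times the first. Taking the power $1/s$ and using $(1+s)/s\le5$, we again obtain $\mathcal M_s(\Sigma_N;L)\lesssim\mathcal M_s(1/p_N;L)$, uniformly in $s$.

The requirement that $n$ be large excludes finitely many $N$. For each of these, $H_q$ and $\Lambda_q$ are bounded uniformly in $q$, because there are finitely many graphs and $1\le\Sigma_N\le2^N$. We have proved the main result.

\medskip\noindent\textbf{Pesin-like identity.} \emph{Let $K=1$, let $\omega$ be irrational and let $q_0<3/2$. There is a constant $C(\omega,q_0)$ such that}
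\begin{equation}
|H_q(N)-\Lambda_q(N)|\le C(\omega,q_0)\qquad\text{\emph{for all} } N\ge1 \text{ \emph{and all} } q\le q_0 . \label{pesin}
\end{equation}

To put this in $q$-deformed form, define the Tsallis entropy growth rate and the generalized Lyapunov exponent by
\[
h_q=\frac1N\big\langle\ln_q(1/p_N)\big\rangle=\frac1N\ln_qe^{H_q},\qquad
\lambda_q=\frac1N\big\langle\ln_q\Sigma_N\big\rangle=\frac1N\ln_qe^{\Lambda_q},
\]
for $N>N_*$. Equations (\ref{q0}), (\ref{growth}) and (\ref{pesin}) give
\begin{equation}
h_0=\lambda_0=1-\frac1N,\qquad \frac{h_1}{\lambda_1}=1+O\Big(\frac1{n(N)}\Big),
\end{equation}
and for each $q<1$ the ratio $h_q/\lambda_q$ stays between two positive constants. Since $H_q$ is nonincreasing in $q$ and $H_0=\ln N$, the Tsallis entropy of the ensemble is linear in $N$ only for $q=0$.

The identity also holds for single trajectories. Let $X_n(\theta)$ be the maximum of $|\ln(\Sigma_Np_N)|$ over all $N$ of level $n$. By Eq.~(\ref{upper1}), $\Sigma_Np_N\lesssim1$ on short cells and $\Sigma_Np_N\lesssim\nu_i^2$ on $J_i$. By Eq.~(\ref{lower}), $\Sigma_Np_N\gtrsim\rho_*^2$. Here $\rho_*$ is the smallest relative distance from $\theta$ to an endpoint of its cell of level $n$ or of level $n+1$. Neither bound depends on $N$ within the level. The set where $\nu_i>v$ or $\rho_*<1/v$ has length $\lesssim1/v$, so the set where $X_n>4\ln n$ has length $\lesssim n^{-2}$. The Borel--Cantelli lemma and Eq.~(\ref{growth}) show that, \emph{for almost every initial condition,}
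\begin{equation}
\ln\Sigma_N(\theta)=-\ln P_N(G_N(\theta))+O(\ln n(N)),\qquad
\lim_{N\to\infty}\frac{\ln\Sigma_N(\theta)}{-\ln P_N(G_N(\theta))}=1 . \label{single}
\end{equation}

These results do not depend on the choice of map or of coordinate. Any $C^4$ circle homeomorphism with a single cubic critical point, placed at the origin, and irrational winding number is conjugate to the critical standard map with that winding number by a $C^1$ diffeomorphism that fixes the origin \cite{GMdM}. Such a change of variable preserves the graphs, and it multiplies all lengths and all derivatives $Df^t$ by bounded factors. It therefore preserves Eqs.~(\ref{lengths}) and (\ref{lower})--(\ref{upper2}), from which Eqs.~(\ref{growth}), (\ref{pesin}) and (\ref{single}) were derived.

Some upper limit on $q$ is necessary. By Eq.~(\ref{critval}), $\Sigma_{Q_n+1}\lesssim1$ on an arc of length $\asymp\ell_n^{3/2}$ next to the origin. For $q>1$ this gives $\Lambda_q(Q_n+1)\le\frac{3}{2(q-1)}\ln(1/\ell_n)+O(1)$, and $\ln(1/\ell_n)\lesssim n$ by (B). Since $H_q(Q_n+1)\gtrsim n$ uniformly in $q$, the identity fails for all sufficiently large $q$.

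We can now ask whether $\exp k$ could replace $\Sigma_N$. On the main diagonal $t=Q_n$, $n$ odd, we have $\{-t\omega\}=\delta_n$. Equations (\ref{degree}) and (\ref{growth}) give
\begin{equation}
\frac{k(Q_n)}{H_1(Q_n)}\asymp\frac{a_1+\dots+a_n}{n}. \label{ratio}
\end{equation}
The degree is thus comparable to the entropy exactly when the averages of the partial quotients are bounded. This includes the winding numbers of Ref.~\cite{source}. For almost every $\omega$, however, these averages tend to infinity \cite{khinchin}, and no constant multiple of the degree can match the entropy.

\section{Quasiperiodic graphs below the onset of chaos}
\label{sec:below}

Let now $0\le K<1$, so that $f$ is an analytic diffeomorphism. We use two results of Herman \cite{herman}. If the $a_n$ are bounded, the conjugacy to the rotation is a $C^1$ diffeomorphism. For any irrational $\omega$, $Df^{Q_n}\to1$ uniformly (Chap.~VII, Corollary 2.5.2).

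Suppose first that the $a_n$ are bounded. Then $Df^t\asymp1$, so $\Sigma_N\asymp N$. The atoms of $\mathcal P_N$ have masses between $\delta_{n+1}$ and $\delta_{n-1}$, so their lengths are $\asymp1/N$. Both $H_1$ and $\Lambda_1$ equal $\ln N+O(1)$.

Suppose instead that $a_{n+1}\to\infty$ along a sequence of levels $n$, and fix an integer $m\ge2$. Since $Df^{t+cQ_n}(\theta)=Df^t(\theta)\,Df^{cQ_n}(f^t\theta)$, the ratio $\Sigma_{mQ_n}/\Sigma_{Q_n}$ tends uniformly to $m$. Hence
\begin{equation}
\Lambda_1(mQ_n)-\Lambda_1(Q_n)\to\ln m . \label{jumpL}
\end{equation}
For the entropy, consider the sets $U_c=\bigcup_{0\le j<Q_n}B_n^{j+cQ_n}$, $0\le c<a_{n+1}$. They have disjoint interiors and satisfy $f^{Q_n}(U_{c+1})=U_c$. For any fixed $M$, the lengths of $U_0,\dots,U_{M-1}$ add up to at most $1$, and their ratios tend to $1$. As $M$ is arbitrary, $|U_c|\to0$ for each fixed $c$.

Every atom of $\mathcal P_{Q_n}$ has mass at least $\delta_{n-1}>a_{n+1}\delta_n$, and contains exactly one of the arcs that make up each $U_c$. So $\mathcal P_{mQ_n}$ is the common refinement of $\mathcal P_{Q_n}$ and the partition into $U_0,\dots,U_{m-2}$ and their complement. The entropy of the latter partition tends to zero, and therefore
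\begin{equation}
H_1(mQ_n)-H_1(Q_n)\to0 . \label{jumpH}
\end{equation}
Equations (\ref{jumpL}) and (\ref{jumpH}) give $\sup_N|H_1-\Lambda_1|\ge\frac12\ln m$ for every $m$. We conclude that \emph{for $0\le K<1$ the difference $H_1(N)-\Lambda_1(N)$ is bounded if and only if $\omega$ has bounded partial quotients.} These winding numbers form a set of measure zero.

\section{Summary and discussion}

A circle map with irrational winding number generates exactly $N$ HV graphs of each large size $N$. At the onset of chaos, the entropy of this ensemble equals the mean logarithm of the sensitivity of the time series up to a bounded error. The identities of Ref.~\cite{source} concern metallic winding numbers, the nodes on a diagonal, and one index $q$ for each route. Equation (\ref{pesin}) covers all irrational winding numbers, all $N$ and all $q<3/2$, and its two sides are defined independently of each other. The degree-based exponents extend to every quadratic irrational, but Eq.~(\ref{ratio}) shows that for a typical winding number the degree does not measure the entropy.

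The difference between $K=1$ and $K<1$ appears when a partial quotient is large. For a long time the motion is then nearly periodic, and the graphs acquire little new information. Below the onset of chaos, nearby trajectories keep their separation during this time, so $\Sigma_N$ keeps growing. At the onset of chaos they crowd into a narrow channel, described by Eq.~(\ref{lengths}), and the sensitivity saturates together with the entropy.

Two questions are left open. We have not determined the largest order $q$ for which the identity holds. Also, Eq.~(\ref{growth}) gives $H_1\asymp\ln N$ for quadratic irrationals, but we have not shown that $H_1/\ln N$ converges or computed its limit. Such a limit would belong to the multifractal description of the attractor \cite{halsey}. By Eq.~(\ref{pesin}), it would also be the growth exponent of the sensitivity.

\end{document}
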